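\documentclass[a4paper,12pt]{article}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsthm,amsmath,amssymb,mathtools}
\usepackage{enumitem}
\usepackage[top=2.7cm,bottom=2.7cm,left=2.4cm,right=2.4cm]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}
\numberwithin{equation}{section}

\newcommand{\e}{\mathrm{e}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\p}{\mathbb{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\de}{\coloneqq}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\ind}{\mathbf{1}}
\newcommand{\nt}{\mathcal N_t}
\newcommand{\nr}{\mathcal N_r}
\newcommand{\cE}{\mathcal E}
\newcommand{\cF}{\mathcal F}
\newcommand{\G}{\mathcal G_{\beta,t}}
\newcommand{\Gp}{\mathcal G_{\beta',t}}
\newcommand{\GG}{\mathcal G_{\beta,t}^{\otimes2}}
\newcommand{\gbg}{\mathcal G_{\beta,t}\otimes\mathcal G_{\beta',t}}
\newcommand{\QR}{Q^{\mathrm{REM}}}
\newcommand{\cd}{\xrightarrow[t\to\infty]{\mathrm{(d)}}}

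\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\title{A short proof of the two-temperature overlap theorems\\ for the branching Brownian motion}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent Bonnefont \cite{Bon} identified the limiting overlap of two particles of the branching Brownian motion sampled at two temperatures. He also showed that, for two distinct low temperatures, its mean is strictly below that of the random energy model. We give a short proof of both theorems, which needs no genealogical estimate, no level-set estimate and no description of the decoration. Intermediate overlaps are excluded because an elementary inequality turns out to be asymptotically an equality. The strict comparison is obtained by running the process for one more unit of time.
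\end{abstract}

\section{Introduction}

\subsection{Overview}

In the binary branching Brownian motion (BBM), particles follow independent standard Brownian motions and split in two at rate one, starting from a single particle at the origin. Derrida and Spohn \cite{DS} viewed the positions at time $t$ as the energies of a disordered system. The overlap of two particles is then the fraction of $[0,t]$ during which their ancestral lines coincide. When both are drawn from the same Gibbs measure, the overlap has the same limit as in Derrida's random energy model (REM) \cite{Der}, where the energies are independent.

Sampling at two different temperatures separates the models. The REM is treated in \cite{Kur,DM}. Pain and Zindy \cite{PZ} found that the limiting mean overlap of the planar discrete Gaussian free field is strictly smaller, and Bonnefont \cite{Bon} proved the same for the BBM. The gap near the critical temperature was later studied in \cite{BPZ}. In \cite{Bon}, the convergence of the overlap rests on the extended extremal process of Bovier and Hartung \cite{BH}, the genealogical theorem of Arguin, Bovier and Kistler \cite{ABK11}, and the level-set estimates of Cortines, Hartung and Louidor \cite{CHL}. The strict inequality rests on the backward-path construction of the decoration \cite{ABBS}, Bessel process asymptotics and a coupling of conditioned BBMs.

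We show that all of these can be dispensed with. Besides the results needed to define the limit, the only substantial theorem we quote is Bramson's classical one on the F-KPP equation. The simplification comes from two observations.

The first concerns the genealogy. Write $q_t$ for the overlap, $\beta>\beta_c=\sqrt2$ for the inverse temperature and $\langle\cdot\rangle$ for the Gibbs average. Gaussian integration by parts gives $\E\langle1-q_t\rangle\le\beta_c/\beta$ for every $t$. The branching property shows that, in the limit, the pairs which separate in a bounded time already contribute $\beta_c/\beta$ to the left side. All other pairs must therefore have overlap close to $1$.

The second concerns the decoration. One has to show that the ratio of its partition functions, suitably normalized, is not deterministic. The intensity of the limiting cluster weights does not change when the particles evolve for one more unit of time. After this evolution the ratio is visibly random, since it depends on the last Brownian displacement of a single particle.

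Several of our steps are borrowed. The use of integration by parts follows \cite{BK,AZ,Jag,Bon}, and our proof in the high-temperature case is a variant of the one in \cite{Bon}. Cutting the tree at a fixed time and colouring the clusters by their ancestor is Mallein's argument for the branching random walk \cite{Mal}. His proof also uses a tail bound on the derivative martingale and a separate genealogical estimate, which we avoid. The invariance of the limiting extremal process under the dynamics is pointed out in \cite{ABK13} and studied in \cite{CGS}. The reduction of the strict inequality to the randomness of a ratio is due to Pain and Zindy \cite{PZ}; we reprove it in a few lines.

\subsection{Model and results}

Let $\nt$ be the population at time $t$ and $x_u(t)$ the position of $u\in\nt$. Let $(\cF_t)$ be the natural filtration, and set
\[
\beta_c\de\sqrt2,\qquad M_t\de\max_{u\in\nt}x_u(t),\qquad m_t\de\beta_ct-\frac{3}{2\beta_c}\log t .
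\]
For $u,v\in\nt$, we write $\tau(u,v)$ for the time at which their ancestral lines separate, with $\tau(u,u)=t$. Their overlap is $q_t(u,v)\de\tau(u,v)/t$. The centered partition function and the Gibbs measure are
\[
W_{\beta,t}\de\sum_{u\in\nt}\e^{\beta(x_u(t)-m_t)},\qquad
\G(u)\de\frac{\e^{\beta(x_u(t)-m_t)}}{W_{\beta,t}} .
\]
Averages under $\GG$ are denoted by $\langle\cdot\rangle_{\beta,t}$. Tightness is always meant as $t\to\infty$.

We use three known results on the BBM. The first two are needed to define the limiting overlap.

\begin{enumerate}[label=(F\arabic*)]
\item\label{F1} (Lalley and Sellke \cite{LS}.) The derivative martingale
\[
D_t\de\sum_{u\in\nt}(\beta_ct-x_u(t))\,\e^{\beta_c(x_u(t)-\beta_ct)}
\]
converges almost surely to a limit $Z\in(0,\infty)$.

\item\label{F2} (A\"id\'ekon, Berestycki, Brunet and Shi \cite{ABBS}; Arguin, Bovier and Kistler \cite{ABK13}.) For the vague topology,
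\[
\cE_t\de\sum_{u\in\nt}\delta_{x_u(t)-m_t}\cd\cE\de\sum_{i,j}\delta_{p_i+\Delta^i_j}.
\]
Given $Z$, the $p_i$ form a Poisson point process (PPP) with intensity $CZ\e^{-\beta_cx}\dd x$, where $C>0$ is a constant. The $(\Delta^i_j)_j$ are i.i.d.\ copies, independent of $Z$ and $(p_i)$, of a point process $(\Delta_j)_{j\geq 0}$ on $(-\infty,0]$ with $\Delta_0=0$, called the decoration.

\item\label{F3} (McKean \cite{McK} and Bramson \cite{Bra}; both statements are recalled in \cite{ABK13}.) Let $g:\R\to[0,1]$ be nondecreasing, with $g(-\infty)=0$ and $1-g(x)=O(\e^{-\gamma x})$ as $x\to\infty$ for some $\gamma>\beta_c$. Then $\E\prod_{u\in\nt}g(x-x_u(t))$ solves the F-KPP equation with initial condition $g$, and
\[
\lim_{t\to\infty}\E\prod_{u\in\nt}g(x+m_t-x_u(t))=\omega_g(x),\qquad x\in\R,
\]
where $\omega_g$ is a translate of the critical travelling wave. In particular, $\omega_g$ is a continuous distribution function.
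\end{enumerate}

Taking $g=\ind_{[0,\infty)}$ in \ref{F3} shows that $M_t-m_t$ converges in law. Taking $g(x)=\exp(-\e^{-\beta x})$ with $\beta>\beta_c$, as in \cite{DS}, gives $\E\exp(-\e^{-\beta x}W_{\beta,t})\to\omega_g(x)$. This limit tends to $0$ as $x\to-\infty$ and to $1$ as $x\to+\infty$. Hence
\begin{equation}\label{tight}
M_t-m_t\quad\text{and}\quad\log W_{\beta,t}\quad\text{are tight, for each }\beta>\beta_c .
\end{equation}
This is our only use of \ref{F3}.

For $\beta,\beta'>\beta_c$, introduce the cluster weights $X_i\de\sum_j\e^{\beta(p_i+\Delta^i_j)}$ and $X'_i\de\sum_j\e^{\beta'(p_i+\Delta^i_j)}$. Let $\eta_1>\eta_2>\cdots$ be the atoms of a PPP$(\e^{-\beta_cx}\dd x)$, and set
\[
Q(\beta,\beta')\de\frac{\sum_iX_iX_i'}{\sum_iX_i\,\sum_iX_i'},\qquad
\QR(\beta,\beta')\de\frac{\sum_n\e^{(\beta+\beta')\eta_n}}{\sum_n\e^{\beta\eta_n}\sum_n\e^{\beta'\eta_n}} .
\]
The convergence of $\sum_iX_i$ and $\sum_iX_i'$ is part of Lemma \ref{ext} below. The following statements are Theorems 1.1 and 1.2 of \cite{Bon}.

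\begin{thm}\label{thm1}
Fix $\beta,\beta'>0$ and $a\in(0,1)$.
\begin{enumerate}[label=\textup{(\roman*)}]
\item When $\min(\beta,\beta')\le\beta_c$, the variable $\gbg(q_t\ge a)$ tends to $0$ in $L^1$ as $t\to\infty$.
\item When $\min(\beta,\beta')>\beta_c$, it converges in distribution to $Q(\beta,\beta')$.
\end{enumerate}
\end{thm}

\begin{thm}\label{thm2}
If $\beta,\beta'>\beta_c$ are distinct, then $\E[Q(\beta,\beta')]<\E[\QR(\beta,\beta')]$.
\end{thm}

\subsection{Organization of the paper}

Section \ref{sec2} proves the two parts of Theorem \ref{thm1} in turn. Section \ref{sec3} proves Theorem \ref{thm2}, using only Subsection \ref{clusters} from what precedes. Three textbook facts are collected in Appendix \ref{app}.

\section{Proof of Theorem \ref{thm1}: the limit of the overlap}\label{sec2}

\subsection{Integration by parts and proof of Part (i)}

Given the genealogical tree, $(x_u(t))_{u\in\nt}$ is a centered Gaussian vector with covariance $tq_t(u,v)$. The derivative of $\G(u)$ with respect to $x_v(t)$ is $\beta\,\G(u)(\ind_{u=v}-\G(v))$. Lemma \ref{ibp} therefore gives, for $\beta\ge0$,
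\begin{equation}\label{h}
h_t(\beta)\de\frac1t\,\E\Big[\sum_{u\in\nt}x_u(t)\,\G(u)\Big]=\beta\,\E\langle1-q_t\rangle_{\beta,t}.
\end{equation}
By Jensen's inequality, $\e^{\beta_c\E M_t}\le\E\sum_u\e^{\beta_cx_u(t)}=\e^{2t}$. Thus $h_t(\beta)\le\E M_t/t\le\beta_c$, that is,
\begin{equation}\label{key}
\E\langle1-q_t\rangle_{\beta,t}\le\frac{\beta_c}{\beta}\qquad\text{for all }\beta,t>0 .
\end{equation}
This inequality will be used for Part (ii).

\begin{proof}[Proof of Part (i) of Theorem \ref{thm1}]
The function $h_t$ is the derivative of the convex function $s\mapsto t^{-1}\E\log\sum_u\e^{sx_u(t)}$, so it is nondecreasing. By \eqref{h}, $0\le h_t(s)\le s$. Since $\E\log|\nt|\le\log\E|\nt|=t$,
\[
\int_0^{\beta_c}(s-h_t(s))\dd s
=1-\frac1t\,\E\log\frac{\sum_u\e^{\beta_cx_u(t)}}{|\nt|}
\le2-\beta_c\frac{\E M_t}{t}.
\]
By \eqref{tight}, $M_t/t\to\beta_c$ in probability. Also $\E[M_t^-]\le\sqrt t$, because $M_t$ dominates a Brownian motion. Fatou's lemma gives $\liminf\E M_t/t\ge\beta_c$, so the integral tends to $0$.

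By symmetry, assume $\beta\le\beta_c$. Put $\varepsilon_t\de\beta-h_t(\beta)=\beta\,\E\langle q_t\rangle_{\beta,t}$. On $[\beta-\varepsilon_t,\beta]$ we have $h_t\le\beta-\varepsilon_t$, so the integral is at least $\varepsilon_t^2/2$. Hence $\E\langle q_t\rangle_{\beta,t}\to0$. Finally, $q_t(u,v)\ge a$ is an equivalence relation on $\nt$. Summing over its classes $B$,
\[
\gbg(q_t\ge a)=\sum_B\G(B)\Gp(B)\le\Big(\sum_B\G(B)^2\Big)^{1/2}\le\Big(\frac{\langle q_t\rangle_{\beta,t}}{a}\Big)^{1/2},
\]
and the right side tends to $0$ in $L^2$.
\end{proof}

\subsection{The weights of the clusters}\label{clusters}

From now on, $\beta,\beta'>\beta_c$.

\begin{lem}\label{ext}
Let $f$ be continuous, with $0\le f(x)\le K(\e^{\beta x}+\e^{\beta'x})$ for some constant $K$. Then $\cE(f)<\infty$ almost surely, and $\cE_t(f)$ converges in law to $\cE(f)$. In particular,
\begin{equation}\label{joint}
(W_{\beta,t},W_{\beta',t})\cd\Big(\sum_iX_i,\sum_iX_i'\Big).
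\end{equation}
\end{lem}

\begin{proof}
Choose $\delta>0$ with $\min(\beta,\beta')-\delta>\beta_c$, and continuous functions $\chi_n$ such that $\ind_{[-n,n]}\le\chi_n\le\ind_{[-n-1,n+1]}$. Since $1-\chi_n(x)\le\e^{-\delta n}(\e^{\delta x}+\e^{-\delta x})$,
\[
0\le\cE_t(f)-\cE_t(f\chi_n)\le K\e^{-\delta n}\big(W_{\beta-\delta,t}+W_{\beta+\delta,t}+W_{\beta'-\delta,t}+W_{\beta'+\delta,t}\big).
\]
The sum in parentheses is tight by \eqref{tight}. By \ref{F2}, $\cE_t(f\chi_n)$ converges in law to $\cE(f\chi_n)$, which increases to $\cE(f)$ as $n\to\infty$. Thus $\E\e^{-\lambda\cE_t(f)}\to\E\e^{-\lambda\cE(f)}$ for all $\lambda>0$. The limit $\cE(f)$ is finite because $\cE_t(f)\le K(W_{\beta,t}+W_{\beta',t})$ is tight. For \eqref{joint}, take $f(x)=\lambda\e^{\beta x}+\lambda'\e^{\beta'x}$ with $\lambda,\lambda'\ge0$.
\end{proof}

Set
\[
S\de\sum_j\e^{\beta\Delta_j},\qquad S'\de\sum_j\e^{\beta'\Delta_j},\qquad\theta\de\frac{\beta'}{\beta},\qquad R\de\frac{S'}{S^{\theta}} .
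\]
By the lemma, $S$ and $S'$ are finite. Given $Z$, the pairs $(X_i,X_i')$ form a PPP$(Z\Lambda)$ on $(0,\infty)^2$, where
\begin{equation}\label{Lambda}
\Lambda(F)\de C\int_\R\E\big[F(\e^{\beta x}S,\e^{\beta'x}S')\big]\e^{-\beta_cx}\dd x .
\end{equation}
The next lemma is a standard change of variables; compare \cite[Lemma 2.1]{PT}. Write $g_n\de\e^{\beta\eta_n}/\sum_k\e^{\beta\eta_k}$, and define $g'_n$ likewise with $\beta'$.

\begin{lem}\label{marks}
There are i.i.d.\ variables $A_n$, independent of $(\eta_n)$, whose law is equivalent to that of $R$ and such that
\begin{equation}\label{Qmarks}
Q(\beta,\beta')\overset{\mathrm{(d)}}{=}\frac{\sum_ng_ng_n'A_n}{\sum_ng_n'A_n}.
\end{equation}
In particular, $\E[Q(\beta,\beta)]=1-\beta_c/\beta$.
\end{lem}

\begin{proof}
Replacing $x$ by $x-\beta^{-1}\log S$ in \eqref{Lambda} gives
\[
\Lambda(F)=C\int_\R\E\big[S^{\beta_c/\beta}F(\e^{\beta x},\e^{\beta'x}R)\big]\e^{-\beta_cx}\dd x .
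\]
The constant $\kappa\de\E[S^{\beta_c/\beta}]$ is finite, since otherwise infinitely many $X_i$ would exceed $1$. Let $A_n$ have the law of $R$ under $\kappa^{-1}S^{\beta_c/\beta}\dd\p$, and put $\ell\de\beta_c^{-1}\log(\kappa CZ)$. Given $Z$, the point process $(X_i,X'_i)_i$ has the law of $(\e^{\beta(\eta_n+\ell)},\e^{\beta'(\eta_n+\ell)}A_n)_n$. The shift $\ell$ cancels in $Q$, which proves \eqref{Qmarks}. When $\beta=\beta'$ we have $R=1$, and Lemma \ref{PD} gives the mean.
\end{proof}

\subsection{Pairs with a common ancestor at a fixed time}

Fix $r>0$. For $w\in\nr$, put $y_w\de x_w(r)-\beta_cr$. A superscript $w$ refers to the BBM formed by the descendants of $w$, seen from time $r$ and position $x_w(r)$. Given $\cF_r$, these are independent standard BBMs. We recall the decomposition
\begin{equation}\label{dec}
Z=\sum_{w\in\nr}Z_w,\qquad\text{where }Z_w\de\e^{\beta_cy_w}Z^w .
\end{equation}
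Indeed, $D_{r+s}=\sum_w\e^{\beta_cy_w}(D^w_s-y_wL^w_s)$ with $L_s\de\sum_{u\in\mathcal N_s}\e^{\beta_c(x_u(s)-\beta_cs)}$. When $M_s<\beta_cs$ we have $L_s\le D_s/(\beta_cs-M_s)$, so $L_s\to0$ in probability by \eqref{tight}.

The following lemma is known \cite{BH,Mal}. We prove it by symmetrization.

\begin{lem}\label{atom}
As $r\to\infty$, $\max_{w\in\nr}Z_w\to0$ in probability.
\end{lem}

\begin{proof}
Let $(\widehat Z^w)$ be i.i.d.\ copies of $Z$, independent of the BBM. Set $\widehat Z_w\de\e^{\beta_cy_w}\widehat Z^w$ and $\widehat Z\de\sum_{w\in\nr}\widehat Z_w$. The pairs $(D_r,Z)$ and $(D_r,\widehat Z)$ have the same law, so $Z-\widehat Z\to0$ in probability by \ref{F1}. Given $\cF_r$, the variables $Z_w-\widehat Z_w$ are independent and symmetric. By Lemma \ref{levy}, $\max_w|Z_w-\widehat Z_w|\to0$ in probability.

If $w_*$ maximizes $Z_w$, then
\[
Z_{w_*}\le\max_w|Z_w-\widehat Z_w|+\e^{\beta_c(M_r-\beta_cr)}\widehat Z^{w_*}.
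\]
Here $\widehat Z^{w_*}$ has the law of $Z$, and $M_r-\beta_cr\to-\infty$ in probability by \eqref{tight}.
\end{proof}

\begin{prop}\label{early}
For each $r>0$, $\gbg(\tau>r)$ converges in law as $t\to\infty$. The limits $Q_r(\beta,\beta')$ can be coupled with $Q(\beta,\beta')$ so that $Q_r(\beta,\beta')\to Q(\beta,\beta')$ in $L^1$ as $r\to\infty$.
\end{prop}

\begin{proof}
For $t>r$, let $(V_w,V'_w)$ be the contribution of the descendants of $w\in\nr$ to $(W_{\beta,t},W_{\beta',t})$. Then
\[
\gbg(\tau>r)=\frac{\sum_wV_wV'_w}{\sum_wV_w\sum_wV'_w}.
\]
As $m_t-m_{t-r}\to\beta_cr$, we have $V_w=\e^{\beta y_w+o(1)}W^w_{\beta,t-r}$, and similarly for $V'_w$. Apply \eqref{joint} in each of the finitely many subtrees, conditionally on $\cF_r$. A shift by $y_w$ multiplies the intensity $\e^{-\beta_cx}\dd x$ by $\e^{\beta_cy_w}$. So the pairs $(V_w,V'_w)$ converge jointly in law to the sums of the atoms of point processes $\Pi_w$ which, given the BBM, are independent PPP$(Z_w\Lambda)$.

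By \eqref{dec} and the colouring theorem \cite{Kin}, the $\Pi_w$ can be realized as follows. Given the BBM, take a PPP$(Z\Lambda)$ with atoms $(X_i,X'_i)$. Give the atoms independent colours $\sigma_i\in\nr$, the colour $w$ having probability $Z_w/Z$, and let $\Pi_w$ consist of the atoms of colour $w$. The limit is then
\[
Q_r(\beta,\beta')=\frac{\sum_{i,j}X_iX'_j\ind_{\sigma_i=\sigma_j}}{\sum_iX_i\sum_jX'_j}.
\]
The diagonal terms add up to $Q(\beta,\beta')$. Averaging the other terms over the colours,
\[
\E|Q_r(\beta,\beta')-Q(\beta,\beta')|\le\E\sum_w(Z_w/Z)^2\le\E\max_w(Z_w/Z).
\]
This tends to $0$ by Lemma \ref{atom} and bounded convergence.
\end{proof}

\subsection{Proof of Part (ii) of Theorem \ref{thm1}}

For $at>r$, we have
\[
\gbg(q_t\ge a)=\gbg(\tau>r)-\gbg(r<\tau<at).
\]
By Proposition \ref{early} and the usual approximation theorem \cite[Theorem 3.2]{Bil}, it is enough to show that, for every $\varepsilon>0$,
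\begin{equation}\label{mid}
\lim_{r\to\infty}\limsup_{t\to\infty}\p\big(\gbg(r<\tau<at)>\varepsilon\big)=0 .
\end{equation}

We start with a single temperature. Integrate the pointwise bound
\[
1-q_t\ge\Big(1-\frac rt\Big)\ind_{\tau\le r}+(1-a)\ind_{r<\tau<at}
\]
against $\GG$ and take expectations. By \eqref{key} and Proposition \ref{early},
\begin{equation}\label{one}
(1-a)\limsup_{t\to\infty}\E\big[\GG(r<\tau<at)\big]\le\frac{\beta_c}{\beta}-\big(1-\E[Q_r(\beta,\beta)]\big).
\end{equation}
The right side tends to $0$ as $r\to\infty$, since $\E[Q(\beta,\beta)]=1-\beta_c/\beta$.

For two temperatures, assume by symmetry that $\beta\le\beta'$. For every $u\in\nt$,
\[
\frac{\Gp(u)}{\G(u)}\le K_t\de\e^{(\beta'-\beta)(M_t-m_t)}\frac{W_{\beta,t}}{W_{\beta',t}} .
\]
Thus $\gbg\le K_t\,\GG$, and $K_t$ is tight by \eqref{tight}. So \eqref{mid} follows from \eqref{one} and Markov's inequality. \qed

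\section{Proof of Theorem \ref{thm2}: comparison with the REM}\label{sec3}

Both $Q$ and $\QR$ are symmetric in the two temperatures, so we assume $\beta<\beta'$, that is, $\theta>1$.

\subsection{Reduction to the ratio $R$}

Theorem \ref{thm2} follows from the next proposition, which is proved in Subsection \ref{step}.

\begin{prop}\label{random}
The variable $R=S'/S^\theta$ is not almost surely constant.
\end{prop}

\begin{proof}[Proof of Theorem \ref{thm2}]
Realize $Q=Q(\beta,\beta')$ as the right side of \eqref{Qmarks}, and put $T\de\sum_kg'_kA_k$. Since $\QR=\sum_ng_ng'_n$ and $\sum_mg'_m=1$,
\[
\QR-Q=\sum_{n,m}g_ng'_ng'_m\frac{A_m-A_n}{T}=\sum_{n<m}(g_n-g_m)\,g'_ng'_m\frac{A_m-A_n}{T}.
\]
The absolute values of the terms add up to at most $\sum_{n,m}g'_ng'_m(A_n+A_m)/T=2$, so we may take expectations term by term.

Fix $n<m$, so that $g_n>g_m$ and $g'_n>g'_m$. Given $\eta=(\eta_k)$, exchanging $A_n$ and $A_m$ preserves the law of the marks and turns $T$ into $T_{nm}\de T+(g'_n-g'_m)(A_m-A_n)>0$. Hence
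\begin{align*}
\E\Big[\frac{A_m-A_n}{T}\,\Big|\,\eta\Big]
&=\frac12\,\E\Big[(A_m-A_n)\Big(\frac1T-\frac1{T_{nm}}\Big)\,\Big|\,\eta\Big]\\
&=\frac{g'_n-g'_m}{2}\,\E\Big[\frac{(A_m-A_n)^2}{T\,T_{nm}}\,\Big|\,\eta\Big].
\end{align*}
By Proposition \ref{random} and Lemma \ref{marks}, $A_1$ is not almost surely constant. The last expression is therefore positive, and $\E[\QR-Q]>0$.
\end{proof}

\subsection{One more unit of time}\label{step}

Let each atom $\Delta_j$ of the decoration start an independent BBM with drift $-\beta_c$, run for one unit of time. The partition functions of the resulting configuration are
\[
\widehat S\de\sum_j\e^{\beta\Delta_j}U_j,\qquad\widehat S'\de\sum_j\e^{\beta'\Delta_j}U'_j,
\]
where the $(U_j,U'_j)$ are independent of the decoration and are i.i.d.\ copies of
\[
(U,U')\de\Big(\sum_{u\in\mathcal N_1}\e^{\beta(x_u(1)-\beta_c)},\ \sum_{u\in\mathcal N_1}\e^{\beta'(x_u(1)-\beta_c)}\Big).
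\]
Since $U$ and $U'$ are integrable, $\widehat S$ and $\widehat S'$ are almost surely finite. Define $\widehat\Lambda$ by \eqref{Lambda}, with $(\widehat S,\widehat S')$ in place of $(S,S')$.

\begin{lem}\label{inv}
We have $\widehat\Lambda=\Lambda$.
\end{lem}

\begin{proof}
For $\lambda,\lambda'\ge0$, let
\[
\psi(\lambda,\lambda')\de\int(1-\e^{-\lambda z-\lambda'z'})\,\Lambda(\mathrm dz,\mathrm dz'),
\]
and define $\widehat\psi$ likewise from $\widehat\Lambda$. The function
\[
f(x)\de-\log\E\exp\big(-\lambda\e^{\beta x}U-\lambda'\e^{\beta'x}U'\big)
\]
is continuous and nonnegative. By Jensen's inequality it is at most $\lambda\e^{\beta x}\E U+\lambda'\e^{\beta'x}\E U'$, so Lemma \ref{ext} applies to it. With $\delta_t\de m_{t+1}-m_t-\beta_c$, the branching property at time $t$ reads
\[
\E\exp\big(-\lambda\e^{\beta\delta_t}W_{\beta,t+1}-\lambda'\e^{\beta'\delta_t}W_{\beta',t+1}\big)=\E\,\e^{-\cE_t(f)} .
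\]
Let $t\to\infty$, so that $\delta_t\to0$. By \eqref{joint} and Campbell's formula, the left side tends to $\E\,\e^{-Z\psi(\lambda,\lambda')}$, which is positive. The right side tends to
\[
\E\,\e^{-\cE(f)}=\E\exp\Big(-CZ\int_\R\E\big[1-\e^{-\sum_jf(x+\Delta_j)}\big]\e^{-\beta_cx}\dd x\Big)=\E\,\e^{-Z\widehat\psi(\lambda,\lambda')}.
\]
The last equality holds because $\e^{-\sum_jf(x+\Delta_j)}$ is the conditional expectation, given the decoration, of $\exp(-\lambda\e^{\beta x}\widehat S-\lambda'\e^{\beta'x}\widehat S')$.

As $0<Z<\infty$, the map $s\mapsto\E\,\e^{-sZ}$ is strictly decreasing on $[0,\infty]$. Thus $\psi=\widehat\psi<\infty$. Finally, $\psi(\lambda+1,\lambda'+1)-\psi(\lambda,\lambda')$ is the Laplace transform of the finite measure $(1-\e^{-z-z'})\Lambda(\mathrm dz,\mathrm dz')$. So $\psi$ determines $\Lambda$, and likewise $\widehat\psi$ determines $\widehat\Lambda$.
\end{proof}

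\begin{proof}[Proof of Proposition \ref{random}]
Put $\widehat R\de\widehat S'/\widehat S^{\theta}$. By \eqref{Lambda}, a Borel set $B$ satisfies $\p(R\in B)=0$ if and only if $\Lambda(z'/z^\theta\in B)=0$. The same holds for $\widehat R$ and $\widehat\Lambda$. By Lemma \ref{inv}, the laws of $R$ and $\widehat R$ are therefore equivalent, and it suffices to treat $\widehat R$.

Work on the event, of positive probability, that the particle started from $\Delta_0$ splits before time $1$. Select one of its descendants at time $1$ by a rule depending only on the tree. Condition on everything except the Brownian displacement $\xi$ of this descendant since its birth. Then $\xi$ is a nondegenerate Gaussian variable, and
\[
\widehat R=\frac{(k\e^{\beta\xi})^{\theta}+b'}{(k\e^{\beta\xi}+b)^{\theta}},
\]
where $k,b,b'\in(0,\infty)$ are fixed by the conditioning. Here $b$ and $b'$ are the contributions of all the other particles, so $b'\le b^\theta$. Since $\theta>1$, this continuous function of $\xi$ is everywhere smaller than $1$. It tends to $1$ as $\xi\to+\infty$, so it is not almost surely constant.
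\end{proof}

\begin{rem}
The proof shows that $\p(R>1-\varepsilon)>0$ for every $\varepsilon>0$. Since $S'\le S$, we have $R\le S^{1-\theta}$. So $0$ belongs to the support of $S-1=\sum_{j\ge1}\e^{\beta\Delta_j}$, which is the statement obtained in \cite{Bon} by means of the backward path.
\end{rem}

\appendix
\section{Auxiliary results}\label{app}

The first lemma is Gaussian integration by parts; see the appendix of \cite{Tal}.

\begin{lem}\label{ibp}
If $(\xi_1,\dots,\xi_n)$ is a centered Gaussian vector and $F$ is $C^1$ with bounded gradient, then $\E[\xi_iF(\xi)]=\sum_j\E[\xi_i\xi_j]\,\E[\partial_jF(\xi)]$.
\end{lem}

The second is a symmetrization inequality; see \cite[Section V.5]{Fel}.

\begin{lem}\label{levy}
If $\xi_1,\dots,\xi_n$ are independent and symmetric, then for every $\varepsilon>0$,
\[
\p\big(\max_k|\xi_k|>\varepsilon\big)\le2\,\p\big(|\xi_1+\dots+\xi_n|>\varepsilon\big).
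\]
\end{lem}

The third is the classical second moment of the Poisson--Dirichlet weights.

\begin{lem}\label{PD}
For $\beta>\beta_c$, we have $\E\sum_ng_n^2=1-\beta_c/\beta$.
\end{lem}

\begin{proof}
Let $\alpha\de\beta_c/\beta$ and $\Sigma\de\sum_n\e^{\beta\eta_n}$. Then $\E\,\e^{-s\Sigma}=\e^{-\phi(s)}$, where
\[
\phi(s)=\int_\R(1-\e^{-s\e^{\beta x}})\e^{-\beta_cx}\dd x=\phi(1)s^\alpha .
\]
The Mecke (or Palm) formula gives $\E[\sum_n\e^{2\beta\eta_n}\e^{-s\Sigma}]=-\phi''(s)\e^{-\phi(s)}$. Using $\Sigma^{-2}=\int_0^\infty s\e^{-s\Sigma}\dd s$ and $-s\phi''=(1-\alpha)\phi'$, we get
\[
\E\sum_ng_n^2=(1-\alpha)\int_0^\infty\phi'(s)\e^{-\phi(s)}\dd s=1-\alpha .\qedhere
\]
\end{proof}

\end{document}
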